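# Robust Fuzzy Extractors without Setup: Exact Threshold and Optimal Key Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice and Bob hold two readings of a weak secret, which differ in at most a fraction $\tau$ of their positions. All they know is that Alice's reading has min-entropy rate at least $\mu$. They want to derive a uniform key from a single message, which an unbounded adversary Eve can read and replace. Such a protocol is called a robust fuzzy extractor. We show that over a $q$-ary alphabet the threshold for its existence is $2\mu-1=h_q(2\tau)$. For identical $N$-bit readings of min-entropy $m=\mu N$ with $1/2<\mu<1$, we determine the optimal key length at forgery probability $\delta$ to be $2m-N-2\log(1/\delta)\pm O(1)$, when Eve sees the key before she tampers. This is twice the best length previously known. For schemes that never fail, the optimal key rate is $2\mu-1-2\tau$ over large alphabets, and is attained in polynomial time. For binary secrets it is $2\mu-1-h(2\tau)$ on an explicit open set of parameters. When a vanishing failure probability is allowed, we give a better binary scheme and an isoperimetric converse, which meet at $h(1/2-\tau)-h(\tau)$ for $\mu=1$.

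## I. Introduction

A fingerprint or a physical token is an awkward cryptographic key. It is not uniformly distributed, and it never reads the same way twice. A *fuzzy extractor* [1] removes both defects. From her reading $W$, Alice computes a key $R$ and a public *helper string* $P$. Bob, who may be Alice at a later time, recovers $R$ from $P$ and a nearby reading $W'$.

The helper string is usually stored or sent without protection, so Eve may alter it. The extractor is *robust* [2], [3] if Bob detects every alteration with high probability. Alice may have used the key by the time Eve acts. One therefore asks for *post-application* robustness, in which Eve sees both $P$ and $R$. The weaker *pre-application* notion shows her only $P$. We study the plain model, which has no interaction, no trusted random string and no computational assumption.

Suppose that $W$ has $N$ bits and min-entropy $m$. Nothing is possible when $m<N/2$ [7], [8]. When $W'=W$, about $2m-N$ key bits are known to be obtainable with pre-application robustness [3]. With post-application robustness the known length was a third of this [3], and has stood at one half since 2008 [4]. To tolerate $t$ errors, these constructions use a linear code with $k$ bits of redundancy [4], [5]. Their post-application key length is then at most

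$$\tfrac12\big(2m-N-k-2\log V(t)\big), \tag{1}$$

where $V(t)$ is the volume of a Hamming ball. Since $k\ge\log V(t)$, they give no key from binary secrets once the error fraction exceeds $0.062$.

This leaves two questions. Is the factor $1/2$ necessary? And how much entropy do errors really cost?

### A. Main contribution

1. Theorem 1 shows that even a one-bit key needs $2\mu-1\ge h_q(2\tau)$. Theorem 3 gives a positive key rate whenever this inequality is strict. The threshold is thus determined for every alphabet of size a power of two.
2. The scheme of Theorem 3 removes both the factor $1/2$ and the term $2\log V(t)$ from (1). By the upper bounds of Theorem 2, it is optimal
   - without errors, up to an additive constant;
   - in rate, among schemes that never fail, over large alphabets;
   - in rate, among schemes that never fail, on an open region of binary parameters.
3. Theorem 4 gives a higher binary rate when rare failures are allowed. This rate is optimal for $\mu=1$, and is within $O(\tau)$ of optimal for each fixed $\mu>1/2$.

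For the remaining parameters our bounds on the key rate do not meet.

### B. Related Work & Comparisons

**Robust fuzzy extractors:** The closest constructions are those of Dodis, Kanukurthi, Katz, Reyzin and Smith [3]–[5]. Theorem 3 keeps their outline of a syndrome followed by a polynomial tag that resists shifts of its key. Our polynomial is the one in the algebraic manipulation detection code of Cramer et al. [6]. We change two things. The secret is split into three parts instead of two, so that revealing the key says nothing about the evaluation point of the tag. Also, Eve's influence on Bob's decoding is charged to the list size of the code at radius $2t$, instead of to $V(t)$.

**Impossibility results:** The $N/2$ barrier is due to Dodis and Spencer [7] and Dodis and Wichs [8]. We follow their strategy of playing an impersonation attack against a substitution attack. To our knowledge, no earlier work combines this barrier with errors or gives a matching bound on the key length. Fuller, Reyzin and Smith [11] used isoperimetry to limit fuzzy extractors against passive adversaries.

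**Other models:** The barrier can be avoided with random oracles [2], a common random string [6], or interaction [8], [9]. One-message protocols for a known source distribution are studied in [10].

**List decoding and partially informed adversaries:** Combining list decoding with authentication is a standard method for adversarial channels [12]. Our robustness proofs show that one forgery works for only a few of the secrets consistent with Eve's view. Dey, Jaggi and Langberg [13] count in the same way for myopic jammers. The mask in Theorem 4 is a low-weight variant of the code offset of [14].

### C. Organization

Section II gives the model and Section III states the results. Sections IV–VII prove Theorems 1–4 in order. Section VIII discusses what remains open. Two auxiliary claims are proved in the appendices.

## II. Model

Logarithms are binary. Let $q$ be a power of two and $N=n\log q$, and identify $\mathbb F_q^n$ with $\mathbb F_2^N$. The Hamming distance $d(\cdot,\cdot)$ and weight $|\cdot|$ count $q$-ary symbols. Put
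$$S(r)=\binom nr(q-1)^r,\qquad V(r)=\sum_{j\le r}S(j).$$
The set of points within distance $r$ of a set $\mathcal A$ is $\Gamma_r(\mathcal A)$. We write $h_q$ for the $q$-ary entropy function and $h=h_2$. The inverse $h^{-1}$ takes values in $[0,1/2]$, and $\alpha*\tau=\alpha(1-\tau)+\tau(1-\alpha)$.

The integer parameters satisfy $\ell\ge1$, $0\le 2t\le n$ and $1\le m\le N-4$. The last condition excludes a degenerate case: identical uniform readings are already a key, and need no message.

**Scheme:** Alice's randomized map $\mathrm{Gen}$ sends $w\in\mathbb F_q^n$ to a key $R\in\{0,1\}^\ell$ and a helper string $P$ from a finite set. Bob's deterministic map $\mathrm{Rep}(w',p)$ returns a key or the rejection symbol $\bot$. Efficiency is claimed only where stated.

**Source:** A source is a pair $(W,W')$, independent of the coins of $\mathrm{Gen}$, with $\max_w\mathbb P(W=w)\le2^{-m}$ and $d(W,W')\le t$ always. Eve knows its distribution, which may depend on the scheme.

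**Definition 1** (cf. [3]–[5]). A scheme has

- *failure probability* $\eta$ if, whenever $d(w,w')\le t$ and $(R,P)=\mathrm{Gen}(w)$, we have $\mathbb P(\mathrm{Rep}(w',P)\ne R)\le\eta$;
- *leakage* $\epsilon$ if, for every source, $(R,P)$ is within variational distance $\epsilon$ of $(R^\circ,P)$, where $R^\circ$ is an independent uniform key;
- *forgery probability* $\delta$ if, for every source and every strategy of Eve, her output $\tilde P$ satisfies $\mathbb P(\tilde P\ne P,\ \mathrm{Rep}(W',\tilde P)\ne\bot)\le\delta$.

Eve's input is $(R,P)$ in the post-application case and $P$ in the pre-application case. The definition in [3]–[5] has $\eta=0$.

**Capacity:** Fix $q$, $\mu\in(0,1]$ and $0\le\tau<(q-1)/(2q)$. Consider sequences of post-application robust schemes with $n\to\infty$, $m/N\to\mu$, $t/n\to\tau$ and $\epsilon,\delta,\eta\to0$. The capacity $C(\mu,\tau)$ is the supremum of $\liminf\ell/N$ over these sequences, or zero if there are none. We define $C_0(\mu,\tau)$ in the same way with $\eta=0$.

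## III. Main Results

Three attacks underlie our converses.

- **Impersonation:** Eve sends a fixed helper string. The errors of the source move Bob's reading to a point that accepts it. To resist this, each helper string must confine Alice's reading to a small set, and so must reveal a lot about it.
- **Re-enrollment:** The source is supported on spheres of radius $2t$ around random centers. Eve identifies the center from $P$ and runs $\mathrm{Gen}$ on it. Bob's reading lies halfway between the center and Alice's reading, so he accepts.
- **Listing:** If several centers remain plausible, Eve lists the keys they suggest. Secrecy forces this list to fill a constant fraction of the key space.

Every converse below, except part 1 of Theorem 2, needs only pre-application robustness.

### A. Impossibility below the entropy threshold

**Theorem 1.** *Every scheme with $\epsilon,\delta,\eta\le1/32$ satisfies*
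$$2m\ \ge\ N+\log S(2t)-\log N-6 .$$
*In particular, for large $n$ not even one key bit can be agreed if $\mu<\mu_0(\tau)$, where*
$$\mu_0(\tau)=\tfrac12\big(1+h_q(2\tau)\big).$$

### B. Upper bounds on the key length

For $q=2$ and $0<\tau<1/4$, define
$$\rho=1-4\tau,\qquad \theta_1=\sqrt{\frac{\rho^3}{1+\rho-\rho^2}},\qquad \mu_1(\tau)=h\Big(\frac{1-\theta_1}2\Big).$$

**Theorem 2.** *Let $\epsilon,\delta,\eta\le1/32$.*

1. *Every post-application robust scheme has $\ell\le 2m-N-2\log(1/\delta)+9$.*
2. *Every scheme with $\eta=0$ has $\ell\le2m-N-2t\log(q-1)+\log N+7$.*

*Now let $q=2$, $0<\tau<1/4$ and $\mu>\mu_0(\tau)$.*

3. *If $\mu<\mu_1(\tau)$, then $C_0(\mu,\tau)\le2\mu-1-h(2\tau)$.*
4. *$C(\mu,\tau)\le h\big(h^{-1}(\mu)-\tau\big)-h(\tau)-(1-\mu)$.*

**Remark 1.** The function $1-h((1-\theta)/2)$ is a power series in $\theta^2$ with positive coefficients and no constant term. Comparing its values at $\theta_1$ and $\rho$ gives
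$$\frac{1-\mu_1}{1-\mu_0}<\frac{2\rho}{1+\rho-\rho^2}.$$
So the interval $(\mu_0,\mu_1)$ is nonempty for all $\tau\ge(3-\sqrt5)/8\approx0.0955$. As $\tau\to1/4$, it covers a fraction tending to one of the feasible interval $(\mu_0,1]$.

### C. Achievability without failures

**Theorem 3.** *Let $\mathcal C\subseteq\mathbb F_q^n$ be an $\mathbb F_2$-linear code with $2^{N-k}$ codewords and minimum distance greater than $2t$. Suppose that every ball of radius $2t$ contains at most $\Lambda$ codewords. For $\epsilon,\delta\in(0,1)$, put*
$$g=\Big\lceil\max\Big\{\log\frac{3\Lambda N}{(N-m)\delta},\ 2\log\frac1\epsilon\Big\}\Big\rceil,\qquad \ell=2m-N-k-2g .$$
*If $\ell\ge1$, there is a scheme with key length $\ell$, $\eta=0$, leakage $\epsilon$ and post-application forgery probability $\delta$. It runs in polynomial time given a parity-check matrix and a $t$-error decoder for $\mathcal C$.*

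**Corollary 1.**

1. *Let $t=0$ and $\sqrt\delta\le\epsilon\le1/32$. The optimal post-application key length $\ell^*$ satisfies*
$$-2\log\frac N{N-m}-6\ \le\ \ell^*-\Big(2m-N-2\log\frac1\delta\Big)\ \le\ 9,$$
*provided the resulting lower bound on $\ell^*$ is positive. That bound is attained in polynomial time.*
2. *Let $n\to\infty$ with $q\ge n$, $m/N\to\mu$ and $t/n\to\tau$, where $2\mu-1>2\tau$. The optimal key rate with $\eta=0$ and $\epsilon,\delta\to0$ is $2\mu-1-2\tau$. It is attained in polynomial time.*
3. *For fixed $q$, we have $C_0(\mu,\tau)\ge2\mu-1-h_q(2\tau)$, which is positive for all $\mu>\mu_0(\tau)$. Equality holds for $q=2$ and $\mu_0(\tau)<\mu<\mu_1(\tau)$.*

*Proof.* The upper bounds are parts 1–3 of Theorem 2. For the lower bounds we choose a code in Theorem 3.

For part 1 take $\mathcal C=\mathbb F_q^n$, so that $k=0$ and $\Lambda=1$.

For part 2 take a Reed–Solomon code with $k=2t\log q$, and $\epsilon=\delta=1/n$. At most one codeword agrees with a given word outside a given set of $2t$ positions. Hence $\log\Lambda\le\log\binom n{2t}\le n=o(N)$.

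For part 3 take $\epsilon=\delta=1/n$ and the code of the next claim, which is proved in Appendix A. ∎

**Claim 1.** *There is a code as in Theorem 3 with $k\le\log V(2t)+\sqrt N+3$ and $\log\Lambda\le\sqrt N+1$.*

### D. Achievability with a vanishing failure probability

**Theorem 4.** *Let $q=2$, $0<\tau<1/4$ and $\mu>\mu_0(\tau)$. Then*
$$C(\mu,\tau)\ \ge\ h\big(h^{-1}(2\mu-1)-\tau\big)-h(\tau).$$
*Together with Theorem 2, this gives $C(1,\tau)=h(1/2-\tau)-h(\tau)$.*

**Remark 2.** Both bounds on $C$ have the form
$$2\mu-1-h(\tau)-\big[h(x)-h(x-\tau)\big].$$
The lower bound has $x=h^{-1}(2\mu-1)$ and the upper bound has $x=h^{-1}(\mu)$. Hence $C=2\mu-1-h(\tau)-O(\tau)$ for fixed $\mu>1/2$.

In both cases $x>2\tau$, so by strict concavity of $h$ both bounds exceed $2\mu-1-h(2\tau)$. Thus $C>C_0$ whenever $\mu_0<\mu<\mu_1$.

For a numerical comparison take $\mu=0.9$ and $\tau=0.02$. With a Gilbert–Varshamov code, (1) gives rate $0.137$. Theorem 3 gives $0.558$, Theorem 4 gives $0.624$, and the upper bound is $0.635$.

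*Table I. Post-application key rates determined in this paper.*

| Setting | Rate given by (1) | Optimal rate |
|---|---|---|
| No errors | $\mu-\frac12$ | $2\mu-1$ |
| $q\ge n$, $\eta=0$ | $\mu-\frac12-2\tau$ | $2\mu-1-2\tau$ |
| $q=2$, $\eta=0$, $\tau\ge0.096$, $\mu_0<\mu<\mu_1$ | no key | $2\mu-1-h(2\tau)$ |
| $q=2$, $\eta\to0$, $\mu=1$ | at most $\frac12(1-3h(\tau))$ | $h(\frac12-\tau)-h(\tau)$ |

## IV. Proof of Theorem 1

In this section and the next, fix a pre-application robust scheme with $\epsilon,\delta,\eta\le1/32$. Note that $N\ge5$. For a helper string $p$, put
$$\mathcal A_p=\{y:\mathrm{Rep}(y,p)\ne\bot\},\qquad \mathcal B_p=\Gamma_t(\mathcal A_p).$$
Let $\mathcal H$ be the set of $w$ for which $\mathrm{Gen}(w)$ outputs some helper string $p(w)$ with probability greater than $3/4$. We single out these points because a forgery must differ from $P$.

### A. Impersonation

**Lemma 1.** *We have $|\mathcal H|<2^{m+1}\le2^N/8$. For every $p$, we have $|\mathcal B_p\setminus\mathcal H|\le4\delta2^m$, and hence $|\mathcal B_p|\le3\cdot2^m$.*

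*Proof.* For $w\in\mathcal H$, the key produced by $\mathrm{Gen}(w)$ equals $\mathrm{Rep}(w,p(w))$ with probability greater than $3/4-\eta$. If $|\mathcal H|\ge2^{m+1}$, then the first bit of $\mathrm{Rep}(w,p(w))$ is constant on some $2^m$ points of $\mathcal H$. Let $W=W'$ be uniform on those points. The first key bit then takes one value with probability greater than $3/4-\eta>1/2+\epsilon$, which contradicts the leakage bound.

Next, let $W$ be uniform on a set of size $2^m$ that contains as many points of $\mathcal B_p\setminus\mathcal H$ as possible. If $W\in\mathcal B_p$, let $W'$ be a nearest point of $\mathcal A_p$. Otherwise let $W'=W$. By sending $p$, Eve succeeds with probability at least $\frac14\min\{1,2^{-m}|\mathcal B_p\setminus\mathcal H|\}$. This is at most $\delta<1/4$, which gives the bound. ∎

### B. A source supported on random spheres

For a radius $0\le r\le n$, let $K=\lceil 2N\,2^m/S(r)\rceil$. Draw independent uniform *centers* $U_1,\dots,U_K\in\mathbb F_q^n$ and a uniform index $J$. Put $U=U_J$, draw $W$ uniformly at distance $r$ from $U$, and let $(R,P)=\mathrm{Gen}(W)$. Averaged over the centers, $(U,W)$ is a uniform pair of points at distance $r$.

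**Lemma 2.** *Let $(\mathcal D_p)$ be sets of size at most $\beta$, and put $\lambda=2N\beta\,2^{m-N}/S(r)$.*

*(a) Except with probability $2^{-N}$ over the centers, the law of $W$ given the centers has min-entropy at least $m$.*

*(b) The expected number of $j\ne J$ with $U_j\in\mathcal D_P$ is at most $\lambda$.*

*(c) Let $\mathcal L(z,p)$ be a possibly randomized list of at most $M$ keys. Then*
$$\mathbb P\big(U\in\mathcal D_P,\ R\in\mathcal L(U,P)\big)\le\epsilon+2^{-N}+M(1+\lambda)2^{-\ell}.$$

*Proof.* (a) The number of centers at distance $r$ from a fixed $w$ is binomial with mean $KS(r)2^{-N}\le N/8+1$. It reaches $2N$ with probability at most
$$\Big(\frac{e(N/8+1)}{2N}\Big)^{2N}\le4^{-N}.$$
By a union bound, except with probability $2^{-N}$, every $w$ has conditional probability at most $2N/(KS(r))\le2^{-m}$.

(b) The other $K-1$ centers are uniform and independent of $P$. The expectation is thus at most $(K-1)\beta2^{-N}\le\lambda$.

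(c) Given the centers, test whether the key lies in the union of the lists $\mathcal L(U_j,P)$ over all $j$ with $U_j\in\mathcal D_P$. The real key passes with at least the probability on the left. By (b), an independent uniform key passes with probability at most $M(1+\lambda)2^{-\ell}$. By (a) and the leakage bound, the two passing probabilities differ by at most $\epsilon+2^{-N}$. ∎

### C. Re-enrollment

Take $r=2t$, $\mathcal D_p=\mathcal B_p$ and $\beta=3\cdot2^m$, so that
$$\lambda=\frac{6N\,2^{2m-N}}{S(2t)}. \tag{2}$$
Let $W'$ be a point at distance $t$ from both $U$ and $W$, chosen by a fixed rule. The centers describe the source, so Eve knows them. She picks a center in $\mathcal B_P$, if there is one, runs $\mathrm{Gen}$ on it, and sends the resulting helper string.

Let $\hat P$ be the helper string that her coins would produce on input $U$. Consider three events.

- $\hat P\ne P$. Since $U$ is uniform, it lies outside $\mathcal H$ with probability at least $7/8$. So this event has probability at least $\frac78\cdot\frac14=\frac7{32}$.
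- $W'\in\mathcal A_P\cap\mathcal A_{\hat P}$. This fails with probability at most $2\eta$, and it implies $U\in\mathcal B_P$.
- No center $U_j$ with $j\ne J$ lies in $\mathcal B_P$. This fails with probability at most $\lambda$.

When all three occur, Eve sends $\hat P$ and succeeds. By Lemma 2(a), her success probability averaged over the centers is at most $\delta+2^{-N}$. Therefore
$$\lambda\ \ge\ \tfrac7{32}-2\eta-\delta-2^{-N}\ \ge\ \tfrac3{32}. \tag{3}$$
By (2), this says $2^{2m-N}\ge S(2t)/(64N)$. The asymptotic statement follows from $\log S(2t)=Nh_q(2\tau)+o(N)$. ∎

## V. Proof of Theorem 2

### A. Part 1

Choose a uniformly random set $\mathcal S$ of $2^m$ points, and let $W=W'$ be uniform on $\mathcal S$. For a key $\kappa$, define
$$\mathcal Z(\kappa,p)=\{w\in\mathcal S\setminus\mathcal H:\ \mathrm{Rep}(w,p)=\kappa\}.$$
Given $(W,P)$, each other point belongs to $\mathcal S$ with probability at most $2^{m-N}$. Lemma 1 then gives
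$$\mathbb E\sum_\kappa|\mathcal Z(\kappa,P)|\le1+4\delta2^{2m-N}.$$

Put $M=4(1+4\delta2^{2m-N})2^{-\ell}$. By Markov's inequality, $|\mathcal Z(R^\circ,P)|>M$ has probability at most $1/4$. Applying the leakage bound for each $\mathcal S$, we see that $|\mathcal Z(R,P)|>M$ has probability at most $1/4+\epsilon$. Also, $W\notin\mathcal Z(R,P)$ has probability at most $1/8+\eta$. So with probability at least $9/16$, the set $\mathcal Z(R,P)$ contains $W$ and has at most $M$ elements.

Eve knows $(\mathcal S,R,P)$, and runs $\mathrm{Gen}$ on a uniform element of this set. If she picks $W$, which then lies outside $\mathcal H$, her helper string is new and accepted with probability at least $1/4-\eta$. Thus
$$\delta\ge\frac9{16}\cdot\frac1M\cdot\frac7{32}\ge\frac1{9M},$$
that is, $2^\ell\le36\delta+144\delta^22^{2m-N}$. Since $36\delta\le\frac9{16}2^\ell$, we conclude that $2^\ell\le2^9\delta^22^{2m-N}$. ∎

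### B. Part 2

Two points within distance $2t$ have a common point within distance $t$ of both. For $\eta=0$ this gives the following fact.

> **(★)** Suppose that $\mathrm{Gen}(w)$ can output $(\kappa,p)$ and that $d(w,\tilde w)\le2t$. Then $\tilde w\in\mathcal B_p$. If also $\mathrm{Gen}(\tilde w)$ can output $(\tilde\kappa,p)$, then $\tilde\kappa=\kappa$.

Let $\mathcal L(z,p)$ consist of all $\kappa$ such that $\mathrm{Gen}(w)$ can output $(\kappa,p)$ for some $w$ within distance $2t$ of $z$. By (★), the words that agree with $z$ outside a given set of $2t$ positions contribute at most one key. So $|\mathcal L(z,p)|\le\binom n{2t}$.

Apply Lemma 2(c) with $r=2t$ and $\mathcal D_p=\mathcal B_p$. Its left side equals one. By (3), $1+\lambda\le35\lambda/3$. Using (2),
$$2^\ell\le\frac{16}{15}\binom n{2t}(1+\lambda)\le\frac{75N\,2^{2m-N}}{(q-1)^{2t}}. \qquad ∎$$

### C. Part 3

We show that for $\mu<\mu_1$ a single guess can replace the list. The argument estimates one bit from all the others, as in the analysis of EXIT functions [18].

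Define $F(y)=h\big(\frac12-\frac12\sqrt{y/(1+y)}\big)$ for $y\ge0$. For $0<\nu<1/2$ and $\rho_\nu=1-2\nu$, define the decreasing affine function
$$\Psi_\nu(y)=\frac{1-\rho_\nu^2}2\Big(1-\frac{1-\rho_\nu^2}{\rho_\nu^2}\,y\Big).$$
The next claim is proved in Appendix B.

**Claim 2.** *The function $F$ is convex and strictly decreasing. Let $X$ be a bit with any distribution, and let $Y$ be its output through a binary symmetric channel with crossover probability $\nu$. Let $\tilde X$ be a fresh sample from the law of $X$ given $Y$. Put $\theta=\mathbb E(-1)^Y$ and $y=\theta^2/(1-\theta^2)$. Then $H(Y)=F(y)$ and $\mathbb P(\tilde X\ne X)=\Psi_\nu(y)$.*

Let
$$y_1=\frac{\theta_1^2}{1-\theta_1^2}=\frac{\rho^3}{(1+\rho)(1-\rho^2)}.$$
Then $F(y_1)=\mu_1$ and $\Psi_{2\tau}(y_1)=(1-\rho)/2=2\tau$. Since $\mu<\mu_1$, we have $\Psi_{2\tau}(F^{-1}(\mu))<2\tau$. By continuity there is $\omega>0$ such that
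$$\Psi_\nu(F^{-1}(\mu))\le(1-3\omega)\,2\tau \tag{4}$$
for every $\nu<2\tau$ close enough to $2\tau$. Fix such a $\nu$, and a sequence of schemes as in the definition of $C_0$.

Let $W$ be uniform and $(R,P)=\mathrm{Gen}(W)$. Let $U=W+E$, where $E$ has independent $\mathrm{Bern}(\nu)$ entries. With probability $1-o(1)$ we have $|E|\le2t$, and then $U\in\mathcal B_P$ by (★). Write $U^{(i)}$ for the $i$-th bit of $U$ and $U^{(-i)}$ for the other bits. By the chain rule and Lemma 1,
$$\sum_{i=1}^nH\big(U^{(i)}\mid U^{(-i)},P\big)\le H(U\mid P)\le\mu n+o(n). \tag{5}$$

Let $(\tilde W,\tilde R)$ be a fresh sample from the law of $(W,R)$ given $(U,P)$. The $i$-th noise bit is independent of $(W,U^{(-i)},P)$. So Claim 2 applies to the $i$-th coordinate, conditionally on $(U^{(-i)},P)$. Let $\bar y$ be the mean of the resulting parameter $y$, over $i$ and over the conditioning.

By Jensen's inequality and (5), $F(\bar y)\le\mu+o(1)$. Hence $\bar y\ge F^{-1}(\mu)-o(1)$. Since $\Psi_\nu$ is affine and decreasing, (4) yields
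$$\mathbb E\,d(W,\tilde W)=n\Psi_\nu(\bar y)\le(1-3\omega)\,2\tau n+o(n).$$
By Markov's inequality, for large $n$ we have $d(W,\tilde W)\le2t$ with probability at least $2\omega$. On this event $\tilde R=R$, by (★).

With probability $1-o(1)$, the weight $|E|$ lies in $[\nu n-n^{2/3},2t]$. So some $r$ in this interval has $\mathbb P(\tilde R=R\mid|E|=r)\ge\omega$. Given $|E|=r$, the pair $(U,W)$ is distributed as in Lemma 2. Moreover, $\tilde R$ is a randomized function of $(U,P)$. Lemma 2(c) with $M=1$ and $\mathcal D_p=\mathcal B_p$ gives
$$(\omega-o(1))\,2^\ell\le1+\frac{6n\,2^{2m-n}}{S(r)}\le1+2^{n(2\mu-1-h(\nu))+o(n)}.$$
Letting $\nu\uparrow2\tau$ finishes the proof. ∎

### D. Part 4

Harper's theorem [15] states that if $\mathcal A\subseteq\{0,1\}^n$ and $|\mathcal A|\ge V(i)$, then $|\Gamma_t(\mathcal A)|\ge V(i+t)$.

Let $j$ be the least integer with $V(j)>3\cdot2^m$. Since $3\cdot2^m<2^{n-1}$, we have $j\le n/2$, and $j/n\to h^{-1}(\mu)>2\tau$. Lemma 1 and Harper's theorem give $|\mathcal A_p|<V(j-t)$ for every $p$.

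Apply Lemma 2(c) with $r=t$, $\mathcal D_p=\mathcal A_p$ and the single guess $\mathrm{Rep}(z,p)$. Its left side is at least $1-\eta$, so
$$(1-o(1))\,2^\ell\le1+\frac{2n\,V(j-t)\,2^{m-n}}{S(t)}.$$
The exponent of the last term is the claimed bound, which is positive by Remark 2. ∎

## VI. Proof of Theorem 3

We use the following form of the leftover hash lemma [16]. Let $(\phi_s)$ be maps into $\{0,1\}^u$, and suppose that any two distinct inputs collide for at most a fraction $2^{-u}+\zeta$ of the seeds $s$. If $s$ is uniform and independent of $X$, then $(s,\phi_s(X))$ is within variational distance
$$\tfrac12\sqrt{2^u\big(\max\nolimits_x\mathbb P(X=x)+\zeta\big)} \tag{6}$$
of uniform.

### A. Coding scheme

**Splitting the secret:** Put $v=N-m+g$ and $\mathbb F=\mathbb F_{2^v}$, so that $k+2v+\ell=N$. Extend the syndrome map of $\mathcal C$ to an $\mathbb F_2$-linear bijection
$$w\ \mapsto\ (\sigma,a,b,c)\in\mathbb F_2^k\times\mathbb F\times\mathbb F\times\mathbb F_2^\ell .$$

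**Polynomial tag:** Alice draws a uniform $s\in\mathbb F$ and a uniform $\ell\times v$ binary Toeplitz matrix $G$. The pair $(\sigma,G)$ is described by $N-v-1$ bits. She pads these bits with zeros and cuts them into $x_2,\dots,x_D\in\mathbb F$, where $D$ is the least odd integer that suffices. She sets $x_1=s$ and
$$f_x(X)=X^{D+2}+\sum_{i=1}^Dx_iX^i .$$
The vector $x$ determines $(\sigma,s,G)$. Since $N-m\le v\le N/2$,
$$D+1\le \frac Nv+3\le\frac{3N}{N-m}. \tag{7}$$

**Encoder:** Alice computes
$$R=c+Ga,\qquad T=b+f_x(a),\qquad P=(\sigma,s,G,T).$$

**Decoding rule:** Bob rejects strings of the wrong format. On receiving $(\tilde\sigma,\tilde s,\tilde G,\tilde T)$, he looks for a word $w^*$ with syndrome $\tilde\sigma$ and $d(w^*,w')\le t$. There is at most one, and he rejects if there is none. He splits $w^*$ as $(\tilde\sigma,a^*,b^*,c^*)$ and forms $\tilde x$ from $(\tilde\sigma,\tilde s,\tilde G)$. If $\tilde T=b^*+f_{\tilde x}(a^*)$, he outputs $c^*+\tilde Ga^*$. Otherwise he rejects.

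If $P$ is unchanged, then $w^*=w$. Hence $\eta=0$. Apart from decoding $\mathcal C$, every step is linear algebra or field arithmetic.

### B. Proof of secrecy

Fix $\sigma$, and consider the maps $(a,b,c)\mapsto(T,R)$ with seed $(s,G)$. Two distinct inputs with the same $a$ never collide. Suppose they have $a\ne a'$. Then $G(a+a')$ is uniform, and given $G$, so is $s(a+a')$. They therefore collide with probability $2^{-\ell-v}$.

Given $\sigma$, every value of $W$ has probability at most $2^{-m}/\mathbb P(\sigma)$. By (6) and the Cauchy–Schwarz inequality, the distance of $(s,G,T,R)$ from uniform, averaged over $\sigma$, is at most
$$\tfrac12\sum_\sigma\sqrt{\mathbb P(\sigma)\,2^{v+\ell-m}}\le\tfrac12\sqrt{2^{k+v+\ell-m}}=\tfrac12\,2^{-g/2}.$$
The same bound holds with $R^\circ$ in place of $R$. By the triangle inequality, the leakage is at most $2^{-g/2}\le\epsilon$.

### C. Proof of robustness

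Fix $(s,G)$ and Eve's coins. The map $w\mapsto(\sigma,T,R,a)$ is a bijection. Eve thus has $2^{N-v}$ possible views $(\sigma,T,R)$, and the secrets consistent with one view are indexed by $a\in\mathbb F$.

Fix a view. It determines her output $\tilde P$, and we may assume $\tilde P\ne P$. Call a consistent secret $w$ *vulnerable* if some $w'$ within distance $t$ of $w$ accepts $\tilde P$.

If $\tilde x=x$, then $\tilde\sigma=\sigma$ and $\tilde T\ne T$. Bob recovers $w$ itself and rejects, so no secret is vulnerable.

Now let $\tilde x\ne x$, and let $w$ be vulnerable. The offset $e=w+w^*$ has weight at most $2t$ and syndrome $\sigma+\tilde\sigma$. Such vectors form a translate of the set of codewords in one ball of radius $2t$. So $e$ belongs to a list of at most $\Lambda$ vectors, and this list depends only on the view. Let $e_a,e_b$ be the $a$- and $b$-parts of $e$. Acceptance means
$$f_{\tilde x}(a+e_a)+f_x(a)=\tilde T+T+e_b. \tag{8}$$

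For each $e$, the left side of (8) is a polynomial in $a$ of degree at most $D+1$, and it is not constant:

- If $e_a\ne0$, the coefficient of $a^{D+1}$ is $(D+2)e_a=e_a$, because $D$ is odd.
- If $e_a=0$, the polynomial is $\sum_i(\tilde x_i+x_i)a^i$, and $\tilde x\ne x$.

Each view therefore has at most $(D+1)\Lambda$ vulnerable secrets. Every secret has probability at most $2^{-m}$. By (7), Eve succeeds with probability at most
$$2^{N-v}(D+1)\Lambda\,2^{-m}=(D+1)\Lambda\,2^{-g}\le\delta. \qquad ∎$$

## VII. Proof of Theorem 4

Here Alice chooses the key herself. She hides it in a low-weight perturbation of her reading, and sends only a hash of the perturbed word.

### A. Coding scheme

**Parameters:** Let $m/n\to\mu$ and $t/n\to\tau$. Choose $\gamma$ with $2\tau<\gamma<h^{-1}(2\mu-1)$, and $\alpha\in(0,1/2)$ with $\alpha*\tau<\gamma-\tau$. Choose $\xi>0$ with $\xi<h(\alpha*\tau)-h(\tau)$ and $h(\gamma)\le2\mu-1-4\xi$. Put
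$$r=\lfloor\gamma n\rfloor,\qquad u=m-\lceil\xi n\rceil,\qquad \ell=\big\lfloor\big(h(\alpha*\tau)-h(\tau)-\xi\big)n\big\rfloor .$$
For large $n$,
$$V(r)2^{-u}\le2^nV(r)2^{-2u}\le2^{-\xi n}. \tag{9}$$

**Codebook generation:** For each seed $s\in\{0,1\}^{3n}$, draw a uniformly random function $\phi_s:\{0,1\}^n\to\{0,1\}^u$. For each seed $s$ and key $\kappa\in\{0,1\}^\ell$, draw a *mask* $x_s(\kappa)$ with independent $\mathrm{Bern}(\alpha)$ entries. All these choices are independent. They are public and are fixed before the source is chosen.

**Encoder:** Alice draws $s$ and $R$ uniformly and sends $P=\big(s,\phi_s(w+x_s(R))\big)$.

**Decoding rule:** On receiving $(s,T)$, Bob lists the words $z$ with $d(z,w')\le r-t$ and $\phi_s(z)=T$. He rejects unless there is exactly one. Otherwise he outputs the key whose mask under $s$ is nearest to $z+w'$, with ties broken by a fixed rule.

We show that each of the three requirements holds with probability $1-o(1)$ over the design.

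### B. Proof of reliability

Fix $w,w'$ with $e=w+w'$ and $|e|=\tau'n\le t$. Fix also $s$ and $R$, and put $y=x_s(R)+e$. A failure requires one of three events, whose probabilities we bound over the design.

- The weight $|y|$ differs from $(\alpha*\tau')n$ by more than $n^{2/3}$. This has probability $o(1)$ by Hoeffding's inequality. Outside this event $|y|\le r-t$ for large $n$, so Bob's list contains $w+x_s(R)$.
- The list contains another word. By (9), this has probability at most $2^{-\xi n}$.
- Another mask lies within distance $|e|$ of $y$.

For the third event, consider a single independent mask. Its probability of lying within distance $|e|$ of $y$ is the same for all $y$ of a given weight, and the sum over these $y$ is at most $V(|e|)$. So outside the first event, the third has probability at most
$$2^\ell\,\frac{V(|e|)}{S(|y|)}\le2^{\ell-n[h(\alpha*\tau')-h(\tau')]+o(n)}\le2^{-\xi n+o(n)}.$$
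The last step holds because $h(\alpha*\tau')-h(\tau')$ is nonincreasing in $\tau'\in[0,1/2]$, by data processing.

These estimates are uniform in $(w,w')$. The failure probability for a given pair is thus an average of $2^{3n}$ independent $[0,1]$-valued variables, one per seed, each with mean $o(1)$. By Hoeffding's inequality it exceeds its mean by $1/n$ with probability at most $\exp(-2^{3n+1}/n^2)$. A union bound over the at most $4^n$ pairs gives $\eta=o(1)$.

### C. Proof of secrecy

Fix a key $\kappa$ and words $w\ne\tilde w$. The events $\phi_s(w+x_s(\kappa))=\phi_s(\tilde w+x_s(\kappa))$ are independent over $s$, and each has probability $2^{-u}$. Their frequency exceeds $2^{-u}+2^{-n}$ with probability at most $\exp(-2^{n+1})$. With probability $1-o(1)$, this happens for none of the at most $8^n$ triples $(\kappa,w,\tilde w)$.

By (6), for every source and every $\kappa$, the law of $P$ given $R=\kappa$ is then within $2^{-\xi n/2}$ of uniform. As $R$ is uniform, the leakage is at most $2\cdot2^{-\xi n/2}$.

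### D. Proof of robustness

Let $L=\lceil10/\xi\rceil$. Given $(s,T)\ne(\tilde s,\tilde T)$ and $x\in\{0,1\}^n$, call $w$ *vulnerable* if $\phi_s(w+x)=T$ and some *witness* $z$ satisfies $d(z,w)\le r$ and $\phi_{\tilde s}(z)=\tilde T$.

**Lemma 3.** *With probability $1-o(1)$ over the design, every choice of $(s,T)\ne(\tilde s,\tilde T)$ and $x$ has fewer than $L^2$ vulnerable words.*

*Proof.* We exclude two configurations.

The first is a ball of radius $r$ that contains $L$ words with the same value under some $\phi_s$. By (9), one exists with probability at most $2^{5n}(V(r)2^{-u})^L\le2^{-5n}$.

The second consists of $L$ distinct vulnerable words with distinct witnesses. There are at most $2^{9n}$ choices of $(s,T,\tilde s,\tilde T,x)$, and at most $(2^nV(r))^L$ choices of the words and witnesses. Each choice prescribes $2L$ function values. If two prescriptions concern the same function at the same point, then $s=\tilde s$ and $T\ne\tilde T$, so they are contradictory. Otherwise they all hold with probability $2^{-2uL}$. By (9), the total probability is at most $2^{9n-\xi nL}\le2^{-n}$.

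Without the first configuration, each witness $z$ serves fewer than $L$ vulnerable words $w$. Indeed, the words $w+x$ lie within distance $r$ of $z+x$ and all have value $T$ under $\phi_s$. So $L^2$ vulnerable words would yield the second configuration. ∎

Fix a design as in Lemma 3, and fix $s$, $R$ and Eve's coins. Her forgery $(\tilde s,\tilde T)$ is then a function of $T$. If Bob accepts it, some $z$ with $\phi_{\tilde s}(z)=\tilde T$ lies within distance $r-t$ of $W'$, and hence within distance $r$ of $W$. So $W$ is vulnerable with $x=x_s(R)$. Summing over the $2^u$ values of $T$, the forgery probability is at most
$$2^uL^2\,2^{-m}\le L^22^{-\xi n}.$$

For all large $n$, some design therefore meets all three requirements. Letting $\xi\downarrow0$, $\alpha*\tau\uparrow\gamma-\tau$ and $\gamma\uparrow h^{-1}(2\mu-1)$ proves the theorem. ∎

## VIII. Concluding Remarks

Robust fuzzy extractors for the Hamming metric exist without setup above the curve $2\mu-1=h_q(2\tau)$, and do not exist below it. In every regime where we determined the optimal rate, showing the key to Eve before she tampers does not lower that rate. Two questions remain.

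*(1) The remaining rates.* For binary secrets we have not determined $C_0$ when $\mu\ge\mu_1$, nor $C$ when $\mu_0<\mu<1$ and $\tau>0$. The capacity exactly at the threshold is also open.

*(2) Efficient schemes for small alphabets.* Theorem 3 is efficient for any efficiently decodable linear code. Reaching the rate $2\mu-1-h(2\tau)$ this way requires such a code at the Gilbert–Varshamov bound, with subexponential lists at radius $2t$. The scheme of Theorem 4 is not explicit.

## Appendix A: Proof of Claim 1

We use the linear independence argument of Zyablov and Pinsker [17]. Let $j=\lceil\sqrt N\rceil+1$ and $k'=\lceil\log V(2t)\rceil+j$. Let $\mathcal C$ be the kernel of a uniform $k'\times N$ binary matrix, so that $k\le k'$.

A nonzero codeword of weight at most $2t$ exists with probability at most $V(2t)2^{-k'}\le2^{-j}\le1/4$.

Suppose a ball of radius $2t$ contains more than $2^{j-1}$ codewords. Then $j+1$ of them are affinely independent over $\mathbb F_2$. Translating by the center gives $j+1$ affinely independent words of weight at most $2t$ with equal syndromes. The probability that such words exist is at most
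$$V(2t)^{j+1}2^{-k'j}\le2^{N-j^2}\le1/4 .$$
Some matrix avoids both events. ∎

## Appendix B: Proof of Claim 2

Write $y=\sinh^2z$ with $z>0$, so that $\sqrt{y/(1+y)}=\tanh z$. Differentiating gives
$$F'(y)=-\frac{z}{2\ln2\,\sinh z\,\cosh^3z}.$$
This is negative and increasing in $z$, so $F$ is strictly decreasing and convex. The identity $H(Y)=F(y)$ follows from $|\theta|=\sqrt{y/(1+y)}$.

Let $x=\mathbb E(-1)^X$, so that $\theta=\rho_\nu x$. Then
$$\mathbb P(\tilde X\ne X)=\sum_{i\in\{0,1\}}\frac{2\,\mathbb P(X=0,Y=i)\,\mathbb P(X=1,Y=i)}{\mathbb P(Y=i)}=\frac{(1-x^2)(1-\rho_\nu^2)}{2(1-\theta^2)}.$$
Finally,
$$\frac{1-x^2}{1-\theta^2}=1-\frac{1-\rho_\nu^2}{\rho_\nu^2}\,y,$$
which gives $\Psi_\nu(y)$. ∎
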